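\documentclass[10pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rf}{\mathbf{R}}
\newcommand{\Cf}{\mathbf{C}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ee}[2]{\mathopen]#1,#2\mathclose[}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{re}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[The algebraic winding number: a short proof]
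      {The algebraic winding number:\\ a short proof via a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Eisermann showed that the Cauchy index defines a winding number over every
  real closed field, that normalization, multiplicativity and homotopy
  invariance characterize it, and that no other ordered field admits such an
  invariant. We give a short, self-contained proof of this theorem. Its main
  step replaces pseudo-euclidean division by a degree reduction whose
  multiplier is a positive weighted sum of squares. The reduction creates no
  common zeros, so homotopy invariance follows by induction on the degree,
  without singular points or continuity estimates. A normal form for loops then
  gives integrality, multiplicativity and uniqueness, and no product formula
  for Cauchy indices is needed. We deduce the count of complex roots in a
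  rectangle, including roots on its edges, and the effective Fundamental
  Theorem of Algebra.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Historical origins}

In the 1830s Sturm \cite{Sturm35,Sturm36} and Cauchy \cite{Cauchy} found that
euclidean division suffices to count the roots of a polynomial, both on the real
line and in the complex plane. The justification of the complex count rested on
analysis. Eisermann \cite{Eis} put it on an algebraic footing: he constructed a
winding number from the intermediate value property of polynomials alone, and
obtained from it a constructive proof of the Fundamental Theorem of Algebra.
Perrucci and Roy \cite{PR19,PR23} later corrected one step of that proof and
refined its conclusions. Our purpose is to prove Eisermann's theorem without
the two most laborious parts of these arguments.

\subsection{The algebraic winding number}

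Let $\Rf$ be an ordered field, let $\Cf=\Rf[i]$ with $i^2=-1$, and put
$\Cf^*=\Cf\smallsetminus\{0\}$. All intervals are taken in $\Rf$. We call $\Rf$
\emph{real closed} if every $P\in\Rf[X]$ with $P(a)P(b)<0$ has a zero between
$a$ and $b$.

A \emph{path} is a map $\gamma\colon[0,1]\to\Cf$ that is polynomial on each piece
$[t_{k-1},t_k]$ of a subdivision $0=t_0<\dots<t_m=1$. Its \emph{vertices} are the
points $\gamma(t_k)$, and it is a \emph{loop} if $\gamma(0)=\gamma(1)$. We write
$\Omega$ for the set of loops in $\Cf^*$. Two such loops are \emph{homotopic},
$\gamma_0\simeq\gamma_1$, if there is a map $H\colon[0,1]^2\to\Cf^*$, polynomial
on each cell of a finite rectangular grid, with $H(0,t)=\gamma_0(t)$,
$H(1,t)=\gamma_1(t)$ and $H(s,0)=H(s,1)$. A \emph{rectangle} is a set
$\Gamma=[x_0,x_1]\times[y_0,y_1]$ in $\Rf^2=\Cf$, where $x_0<x_1$ and $y_0<y_1$.

The \emph{winding number} of a path is half the Cauchy index
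(Definition~\ref{def:index}) of the quotient of its coordinates:
\begin{equation}\label{eq:w}
  w(\gamma):=\frac12\sum_{k=1}^m
  \Ind_{t_{k-1}}^{t_k}\Bigl(\frac{\re\gamma}{\im\gamma}\Bigr).
\end{equation}

\begin{theorem}[Eisermann {\cite[Thm.~1.2]{Eis}}]\label{thm:main}
  If $\Rf$ is real closed, then \eqref{eq:w} defines a map
  $w\colon\Omega\to\ZZ$ with the following properties.
  \begin{enumerate}
  \item[(W0)] Computation: $w(\gamma)$ is obtained by Sturm's algorithm, that
    is, by iterated euclidean division as in \eqref{eq:sturm}.
  \item[(W1)] Normalization: if $\gamma\in\Omega$ runs once counter-clockwise
    along the boundary of a rectangle $\Gamma$, then $w(\gamma)=1$ when $0$ is
    inside $\Gamma$, and $w(\gamma)=0$ when $0$ is outside.
  \item[(W2)] Multiplicativity: $w(\gamma_1\gamma_2)=w(\gamma_1)+w(\gamma_2)$
    for the pointwise product of any $\gamma_1,\gamma_2\in\Omega$.
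  \item[(W3)] Homotopy invariance: $\gamma_0\simeq\gamma_1$ implies
    $w(\gamma_0)=w(\gamma_1)$.
  \end{enumerate}
  Conversely, let $\Rf$ be any ordered field and let $v\colon\Omega\to\ZZ$ satisfy
  \textup{(W1)}, \textup{(W2)} and \textup{(W3)}. Then $\Rf$ is real closed and
  $v=w$.
\end{theorem}

\begin{remark}
  In \cite{Eis} the definition of $w$ precedes the hypothesis that $\Rf$ is real
  closed. That hypothesis is needed for Sturm's algorithm, as noted in
  \cite[\S3.7]{Eis}, and also for integrality. Over $\QQ$ the arc
  $(2t^2-1)(1+i)$ avoids $0$, and closing it by two segments through $1-i$ gives
  a loop with $w=-\frac12$.
\end{remark}

\subsection{Counting complex roots}

For a polynomial $F\in\Cf[X,Y]$ we put $w(F|\partial\Gamma):=w(F\circ\beta)$,
where $\beta$ runs counter-clockwise along $\partial\Gamma$ and is affine on each
side. This applies to $F\in\Cf[Z]$ through $Z=X+iY$. We also prove the principal
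consequences of Theorem~\ref{thm:main}.

\begin{theorem}[root counting {\cite[Thms.~1.5 and 1.7]{Eis}}, \cite{PR23}]
  \label{thm:roots}
  Let $\Rf$ be real closed, and let $F=Z^n+c_1Z^{n-1}+\dots+c_n\in\Cf[Z]$ with
  $n\ge1$.
  \begin{enumerate}
  \item[(a)] If no corner of the rectangle $\Gamma$ is a root of $F$, then
    $w(F|\partial\Gamma)$ is the number of roots in the interior of $\Gamma$ plus
    half the number on $\partial\Gamma$, both counted with multiplicity.
  \item[(b)] If $\Gamma$ contains the disk $\abs z<\rho$, where
    $\rho=1+\max_k\abs{c_k}$, then $F$ has no root on $\partial\Gamma$ and
    $w(F|\partial\Gamma)=n$.
  \end{enumerate}
  In particular, $\Cf$ is algebraically closed.
\end{theorem}

\subsection{What becomes simpler}

The central fact is that $w(F|\partial\Gamma)=0$ whenever $F\in\Cf[X,Y]$ has no
zero in $\Gamma$. The proofs in \cite{Eis,PR19} apply pseudo-remainders or
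subresultants to $\re F$ and $\im F$. The resulting chain can degenerate even
though $F$ does not vanish. One therefore builds a second chain in the other
variable, isolates the points where both fail, and treats these points by a
continuity estimate. We use a different remainder (Lemma~\ref{lem:reduction}),
for which no such points occur.

The other laborious part is multiplicativity. It has been derived from a product
formula for Cauchy indices, proved by examining how poles can coincide; the
formula has exceptional cases \cite[\S2]{PR23}. In \cite{Eis} it also enters the
proof of homotopy invariance. Here homotopy invariance comes first, and
multiplicativity is read off from the normal form that we use for uniqueness
(Proposition~\ref{prop:normal}).

Finally, we obtain the intermediate value property from (W1)--(W3) by two
explicit homotopies, without passing through the Fundamental Theorem of Algebra.

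\subsection{How this article is organized}

Section~\ref{sec:sturm} proves the classical facts about the Cauchy index and
deduces (W0) and (W1). Section~\ref{sec:homotopy} contains the new reduction and
proves (W3). Section~\ref{sec:normal} completes the proof of
Theorem~\ref{thm:main}, and Section~\ref{sec:fta} applies it to roots.
Section~\ref{sec:history} discusses earlier proofs and the sources of our
ingredients. None of our proofs depends on a result from the references.

\section{Sturm's theorem over real closed fields}\label{sec:sturm}

This section collects what we need in one variable; the material is classical,
and the treatment of endpoints follows \cite[\S3]{Eis}. From now on $\Rf$ is real
closed, except in \S\ref{sub:converse}.

\subsection{The Cauchy index}

A nonzero rational function $f\in\Rf(X)$ has constant sign on every interval
free of its zeros and poles. Hence it has a sign immediately to the right and to
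the left of each $x\in\Rf$, written $\sign f(x+)$ and $\sign f(x-)$. As usual,
$\sign0=0$.

\begin{definition}\label{def:index}
  For $a<b$ the \emph{Cauchy index} of $f$ is
  \[
    \Ind_a^b(f):=\frac12\sum_{a\le x<b}\sign f(x+)
                -\frac12\sum_{a<x\le b}\sign f(x-),
  \]
  where $x$ runs over the poles of $f$. We put $\Ind_b^a(f):=-\Ind_a^b(f)$, and
  $\Ind_a^b(P/Q):=0$ if $P$ or $Q$ is the zero polynomial.
\end{definition}

The index is additive under subdivision, is compatible with affine changes of
variable, and changes sign with $f$. Thus $w(\gamma)$ is independent of the
subdivision and changes sign when $\gamma$ is reversed. If a rectangle is cut
into smaller ones, then $w(F|\partial\Gamma)$ is the sum of their winding
numbers, since each cut is traversed once in each direction.

\subsection{Substitution and inversion}

We abbreviate $g(b)-g(a)$ by $[g]_a^b$.

\begin{lemma}\label{lem:rules}
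  Suppose that $P,Q\in\Rf[X]$ have no common zero in $[a,b]$.
  \begin{enumerate}
  \item[(a)] Substitution: if $T\in\Rf[X]$ has the same sign as $P$ at every zero
    of $Q$ in $[a,b]$, then $\Ind_a^b(T/Q)=\Ind_a^b(P/Q)$.
  \item[(b)] Inversion: $\Ind_a^b(P/Q)+\Ind_a^b(Q/P)=\frac12[\sign PQ]_a^b$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) We may assume $Q\ne0$. The poles of either fraction in $[a,b]$ are the
  zeros $x$ of $Q$, and its one-sided signs there are
  $\sign P(x)\cdot\sign Q(x\pm)$.

  (b) We may assume $PQ\ne0$ and, by additivity, that $PQ$ has no zero in $[a,b]$
  except possibly at one endpoint. If there is none, both sides vanish. A zero at
  $a$ is a pole of exactly one of the two fractions, and both sides equal
  $\frac12\sign(PQ)(b)$. Likewise, for a zero at $b$ both sides equal
  $-\frac12\sign(PQ)(a)$.
\end{proof}

\subsection{Computation and normalization}

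Write a nonzero fraction in lowest terms as $S_1/S_0$. Let $S_{k+1}$ be minus the
remainder of $S_{k-1}$ on division by $S_k$, and stop when $S_{n+1}=0$. The
following formula is (W0).

\begin{corollary}[Sturm, Cauchy]
  For $a<b$ we have
  \begin{equation}\label{eq:sturm}
    \Ind_a^b(S_1/S_0)=\frac12\sum_{k=1}^n[\sign S_{k-1}S_k]_a^b .
  \end{equation}
\end{corollary}

\begin{proof}
  Consecutive terms are coprime, and $S_{k+1}=-S_{k-1}$ at the zeros of $S_k$.
  So Lemma~\ref{lem:rules} gives
  $\Ind_a^b(S_k/S_{k-1})-\Ind_a^b(S_{k+1}/S_k)=\frac12[\sign S_{k-1}S_k]_a^b$.
  Sum over $k$.
\end{proof}

The next formula contains (W1). It also gives the value $\frac12$ when $0$ lies
on an open edge, and $\frac14$ when $0$ is a corner.

\begin{corollary}[normalization]\label{cor:normalization}
  If $\gamma$ runs once counter-clockwise along the boundary of
  $[x_0,x_1]\times[y_0,y_1]$, then
  $w(\gamma)=\frac14(\sign x_1-\sign x_0)(\sign y_1-\sign y_0)$.
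\end{corollary}

\begin{proof}
  On the horizontal sides $\im\gamma$ is constant, so the index is $0$. On a
  piece of a vertical side we have $\gamma=x_j+iQ$ and
  $\Ind_a^b(x_j/Q)=\frac12\sign x_j\cdot[\sign Q]_a^b$, by inversion if
  $x_j\ne0$ and by definition if $x_j=0$. Along each side these terms telescope.
\end{proof}

\section{Homotopy invariance}\label{sec:homotopy}

We now carry out Sturm's argument in two variables. By the substitution rule, a
remainder of $P$ modulo $S$ needs only two properties: smaller degree than $P$,
and the sign of $P$ at the zeros of $S$. This leaves room for a better choice
than the euclidean one.

\subsection{Reducing the degree}

We write $\deg$ for the degree in $Y$, with $\deg0=-\infty$.

\begin{lemma}[reduction]\label{lem:reduction}
  Let $P,S\in\Rf[X,Y]$ with $\deg S\le\deg P$, and suppose that $S(x,Y)$ is a
  nonzero polynomial for every $x\in\Rf$. Given $y_0\in\Rf$, there is
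  $T\in\Rf[X,Y]$ with $\deg T<\deg P$ that has the same sign as $P$ at every zero
  $(x,y)$ of $S$ with $y\ge y_0$.
\end{lemma}

\begin{proof}
  Let $n=\deg S$, choose distinct $a_0,\dots,a_n<y_0$, and put
  \begin{equation}\label{eq:T}
    T:=\sum_{k=0}^n S(X,a_k)\,
       \frac{S(X,a_k)\,P(X,Y)-P(X,a_k)\,S(X,Y)}{Y-a_k}.
  \end{equation}
  The $k$th numerator has degree at most $\deg P$ and vanishes for $Y=a_k$. So
  $T$ is a polynomial and $\deg T<\deg P$. If $S(x,y)=0$ and $y\ge y_0$, then
  \[
    T(x,y)=P(x,y)\sum_{k=0}^n\frac{S(x,a_k)^2}{y-a_k}.
  \]
  The sum is positive, because $S(x,Y)$ cannot vanish at all $n+1$ points $a_k$.
\end{proof}

\begin{example}
  The polynomials $P=Y^2+1$ and $S=XY^2+Y$ have no common zero in $\Rf^2$. Their
  pseudo-remainder $XP-S=X-Y$ nevertheless shares the zero $(0,0)$ with $S$.
  With $y_0=0$ and the points $-1,-2,-3$, formula \eqref{eq:T} gives
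  \[
    T=(14-30X-14X^2)\,Y+36X^2-28X+6,
  \]
  which is positive at every zero of $S$ in the closed upper half-plane.
\end{example}

\subsection{Rectangles without zeros}

The following is \cite[Lemma~5.3]{Eis}, called the Main Lemma in \cite{PR19}.

\begin{theorem}\label{thm:vanishing}
  If $F\in\Cf[X,Y]$ has no zero in $\Gamma=[x_0,x_1]\times[y_0,y_1]$, then
  $w(F|\partial\Gamma)=0$.
\end{theorem}

\begin{proof}
  For $P,Q\in\Rf[X,Y]$ without common zero in $\Gamma$, put
  $I(P,Q):=w(P+iQ\,|\,\partial\Gamma)$. Applying Lemma~\ref{lem:rules} to the four
  sides gives two rules.
  \begin{enumerate}
  \item[(A)] If $T$ has the same sign as $P$ at every zero of $Q$ in $\Gamma$,
    then $T$ and $Q$ have no common zero in $\Gamma$, and $I(T,Q)=I(P,Q)$.
  \item[(B)] We have $I(P,Q)=-I(Q,P)$, since the terms at the corners cancel.
  \end{enumerate}
  By definition $I(P,Q)=0$ if $P=0$ or $Q=0$. For nonzero $P,Q$ we prove
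  $I(P,Q)=0$ by induction on $\deg P+\deg Q$, for all rectangles at once. By (B)
  we may assume $\deg Q\le\deg P$.

  Write $Q=cS$, where $c\in\Rf[X]$ is the greatest common divisor of the
  coefficients of $Q\in\Rf[X][Y]$. Then $\deg S=\deg Q$, and $S(x,Y)\ne0$ for all
  $x\in\Rf$. Cutting $\Gamma$ vertically at the zeros of $c$, we may assume that
  $c$ has no zero in $\ee{x_0}{x_1}$. Replacing $(c,S)$ by $(-c,-S)$ if
  necessary, we have $c\ge0$ on $[x_0,x_1]$. At a zero of $P$ in $\Gamma$ we have
  $Q\ne0$, hence $c>0$, so $S$ has the sign of $Q$ there. With $T$ from
  Lemma~\ref{lem:reduction}, rules (B), (A), (B), (A) give in turn
  \[
    I(P,Q)=-I(Q,P)=-I(S,P)=I(P,S)=I(T,S).
  \]
  Either $T=0$, as is always the case when $\deg P=0$, or the induction
  hypothesis applies to $(T,S)$. In both cases $I(T,S)=0$.
\end{proof}

\begin{proof}[Proof of \textup{(W3)}]
  Apply Theorem~\ref{thm:vanishing} to each cell of a homotopy $H$ from $\gamma_0$
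  to $\gamma_1$, and add. The interior edges cancel, and so do the sides $t=0$
  and $t=1$. What remains is $w(\gamma_1)-w(\gamma_0)=0$.
\end{proof}

\section{Multiplicativity and geometric characterization}\label{sec:normal}

In this section we deform every loop into a product of quarter turns. The
remaining assertions of Theorem~\ref{thm:main} then amount to counting factors.

Over any ordered field, homotopies can be reversed, concatenated and multiplied,
after refining their grids. So $\simeq$ is an equivalence relation compatible
with products. If the segment from $\gamma_0(t)$ to $\gamma_1(t)$ avoids $0$ for
every $t$, then $\gamma_0\simeq\gamma_1$ by the \emph{linear homotopy}
$(1-s)\gamma_0+s\gamma_1$.

\subsection{A normal form for loops}

For $e\in\{-1,0,1\}$ let $\ell_e(t):=1-t+t\,i^e$. This is the straight path from
$1$ to $i^e$, and it avoids $0$. A \emph{normal loop} is a product
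\begin{equation}\label{eq:normal}
  \nu=u\,\ell_{e_1}\cdots\ell_{e_m},
  \qquad u\in\{\pm1,\pm i\},\quad e_1+\dots+e_m\in4\ZZ .
\end{equation}

\begin{proposition}[normal form]\label{prop:normal}
  The loop \eqref{eq:normal} has winding number $\frac14(e_1+\dots+e_m)$, and
  every $\gamma\in\Omega$ is homotopic to a normal loop.
\end{proposition}

\begin{proof}
  Given $\nu$ and any subdivision $0=t_0<\dots<t_m=1$, let $\delta$ be the loop
  that is affine on each piece and has the vertices
  $\delta(t_k)=u\,i^{e_1+\dots+e_k}$. Let $\theta_k\colon[0,1]\to[0,1]$ equal $0$
  up to $t_{k-1}$, equal $1$ from $t_k$ on, and be affine in between. Then
  \begin{equation}\label{eq:EH}
    H(s,t):=u\prod_{k=1}^m\ell_{e_k}\bigl((1-s)\,\theta_k(t)+st\bigr)
  \end{equation}
  is a homotopy from $\delta$ to $\nu$, with $H(s,0)=H(s,1)=u$.

  The segments from $1$ to $i$ and from $i$ to $-1$ have winding number
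  $\frac14$, because
  $\Ind_0^1\bigl(\frac{1-X}{X}\bigr)=\Ind_0^1\bigl(\frac{-X}{1-X}\bigr)=\frac12$.
  Their negatives have the same winding number, and reversal changes its sign.
  So the $k$th piece of $\delta$ contributes $e_k/4$, and (W3) gives
  $w(\nu)=w(\delta)=\frac14\sum_k e_k$.

  Now let $\gamma\in\Omega$. Refine its subdivision at the isolated zeros of
  $\re\gamma$ and $\im\gamma$. By the intermediate value property, $\gamma$ then
  maps each piece $[t_{k-1},t_k]$ into a closed quadrant $K_k$. For $z\in\Cf^*$
  put
  \[
    r(z):=\begin{cases}
      \sign\re z   &\text{if }\re z\ne0,\\
      i\sign\im z  &\text{if }\re z=0.
    \end{cases}
  \]
  This is a power of $i$ lying in every closed quadrant that contains $z$. Let
  $\delta$ be the loop that is affine on each piece, with
  $\delta(t_k)=r(\gamma(t_k))$. Both $\delta(t_{k-1})$ and $\delta(t_k)$ lie in
  $K_k$, so their quotient is $1$ or $\pm i$. By \eqref{eq:EH}, $\delta$ is
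  homotopic to a normal loop. Finally $\gamma\simeq\delta$ by the linear homotopy,
  since each $K_k\smallsetminus\{0\}$ is convex.
\end{proof}

\begin{proof}[Proof of integrality and \textup{(W2)}]
  A product of normal loops is normal. By Proposition~\ref{prop:normal}, $w$ is
  integer-valued on normal loops and satisfies (W2) for them. The same
  proposition and (W3) extend both facts to $\Omega$.
\end{proof}

\subsection{The converse}\label{sub:converse}

Let $\Rf$ be any ordered field, and let $v\colon\Omega\to\ZZ$ satisfy (W1), (W2)
and (W3). By (W2) the constant loop $1$ has $v(1)=0$.

\begin{proof}[Proof that $\Rf$ is real closed]
  Suppose that the intermediate value property fails. After an affine change of
  variable and a scaling, we have $P\in\Rf[X]$ with $P(0)<0$, $P(1)=1$, and no
  zero in $[0,1]$. Let $(x(t),y(t))$ run counter-clockwise along the boundary of
  $[0,1]\times[-1,1]$, affinely on each side, and put $\gamma:=P(x)+iy$.

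  The homotopy $P(1-s+sx)+isy$ has nowhere vanishing real part. It joins $1$ to
  $\gamma$, so $v(\gamma)=0$.

  On the other hand, let $L$ be the affine function that agrees with $P$ at $0$
  and $1$. If $y(t)=0$, then $x(t)\in\{0,1\}$, so $L(x(t))=P(x(t))\ne0$. Hence
  $\gamma\simeq L(x)+iy$ by the linear homotopy. This last loop runs
  counter-clockwise along the boundary of $[P(0),1]\times[-1,1]$. Thus
  $v(\gamma)=1$ by (W1), a contradiction.
\end{proof}

\begin{proof}[Proof that $v=w$]
  We may now use Proposition~\ref{prop:normal}. Each $\ell_e^4$ is a loop; put
  $N:=v(\ell_1^4)$. The loop $\ell_1^4\ell_{-1}^4$ takes positive real values, so
  it is linearly homotopic to $1$. Hence $v(\ell_e^4)=eN$ for all three values of
  $e$. If $\gamma$ is homotopic to the normal loop \eqref{eq:normal}, then
  \[
    4v(\gamma)=v(\nu^4)=\sum_{k=1}^m v(\ell_{e_k}^4)
    =N\sum_{k=1}^m e_k=4N\,w(\gamma).
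  \]
  So $v=Nw$. Both maps satisfy (W1), whence $N=1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The Fundamental Theorem of Algebra}\label{sec:fta}

We return to a real closed field $\Rf$. To count roots on the edges of a
rectangle we first extend (W2) to loops that meet the origin. The remaining
deductions are those of \cite{Eis}.

\subsection{Loops through the origin}

A real factor cancels from the quotient $\re\gamma/\im\gamma$, so zeros of a loop
can be divided out.

\begin{proposition}\label{prop:zeros}
  If $\gamma_1$ and $\gamma_2$ are loops in $\Cf$ whose vertices are nonzero, then
  $w(\gamma_1\gamma_2)=w(\gamma_1)+w(\gamma_2)$.
\end{proposition}

\begin{proof}
  Let $\gamma$ be such a loop. On a given piece write $\gamma=P+iQ$ and
  $D=\gcd(P,Q)$. Then $D$ is nonzero at both ends of the piece. Let $\lambda$ be
  the affine function that equals $\abs D$ at these ends. The polynomial
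  $\lambda\gamma/D$ has no zero on the piece, and at each end it agrees with
  $\gamma$ up to sign. Multiplying these polynomials successively by suitable
  signs, we join them to a path $\eta$ in $\Cf^*$ with
  $\eta(1)=\varepsilon\eta(0)$, where $\varepsilon=\pm1$. Let
  $\tilde\gamma\in\Omega$ be $\eta$ followed by $\varepsilon\eta$, each at double
  speed.

  Up to a nonzero factor from $\Rf(X)$ on each piece, $\tilde\gamma$ is the loop
  $\gamma$ traversed twice. Therefore $w(\tilde\gamma_j)=2w(\gamma_j)$ and
  $w(\tilde\gamma_1\tilde\gamma_2)=2w(\gamma_1\gamma_2)$. Now apply (W2) to
  $\tilde\gamma_1$ and $\tilde\gamma_2$.
\end{proof}

\subsection{Counting complex roots}

Positive elements of $\Rf$ have square roots. So
$\abs{x+iy}:=\sqrt{x^2+y^2}$ is defined; it is multiplicative and satisfies the
triangle inequality, by the usual algebraic proofs.

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
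  (a) Split off linear factors until $F=(Z-z_1)\cdots(Z-z_m)\,G$, with all
  $z_j\in\Gamma$ and with $G$ free of zeros in $\Gamma$. By
  Proposition~\ref{prop:zeros} the winding numbers of the factors add up. By
  Corollary~\ref{cor:normalization}, $Z-z_j$ contributes $1$ if $z_j$ is interior
  and $\frac12$ otherwise. By Theorem~\ref{thm:vanishing}, $G$ contributes $0$.

  (b) For $z\in\partial\Gamma$ we have $\abs z\ge\rho$, and so
  \[
    \abs{F(z)-z^n}\le(\abs z-1)\bigl(\abs z^{n-1}+\dots+\abs z+1\bigr)<\abs z^n .
  \]
  Thus the segment from $F(z)$ to $z^n$ avoids $0$. Properties (W3), (W2) and (W1)
  give $w(F|\partial\Gamma)=w(Z^n|\partial\Gamma)=n$. By (a), $F$ has $n$ roots in
  $\Gamma$.
\end{proof}

\subsection{Locating the roots}

The root-finding method of \cite[Thm.~1.8]{Eis} follows. Start with the square
$[-\rho,\rho]^2$. At each step, cut every current square into four, record any
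corner that is a root, and divide the corresponding linear factors out of $F$.
Then keep the squares with $w(F|\partial\Gamma)>0$, as computed by
\eqref{eq:sturm}. After $b$ steps at most $2n$ squares of side $2^{1-b}\rho$
remain. Each contains a root, and together they contain all roots not yet
recorded. If $\Rf$ is archimedean, this locates the roots to any prescribed
precision by field operations and comparisons.

\section{Historical remarks}\label{sec:history}

For the history up to Eisermann's work we refer to \cite[\S7]{Eis}. Here we
mention only what is closest to the present proof.

\subsection{Earlier proofs}

Theorems~\ref{thm:main} and \ref{thm:roots}, the half weights at endpoints, and
the reduction of (W3) to Theorem~\ref{thm:vanishing} come from \cite{Eis}.
Perrucci and Roy observed that the product formula \cite[Thm.~4.5]{Eis} can fail
at an endpoint. They repaired the argument in \cite{PR19} when no root lies on
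the boundary, and in \cite{PR23} for roots on edges.

Over $\RR$ one can instead identify \eqref{eq:w} with the analytic winding
number, as in the formalization by Li and Paulson \cite{LP}. Tarski's transfer
principle then carries (W1)--(W3) to all real closed fields, for each fixed degree
and number of pieces. That route presupposes both the classical winding number
and Tarski's theorem.

\subsection{Sources of the ingredients}

The inversion formula is Cauchy's \cite{Cauchy}. Sturm chains with positive
multipliers are classical and appear in \cite[\S3.5]{Eis}. The fractions in
\eqref{eq:T} are specializations of the B\'ezoutian of $P$ and $S$, in Cayley's
form. Combining two polynomials so that the result vanishes on a line, and then
splitting off that line, is also the basic step in Fulton's computation of
intersection numbers \cite[\S3.3]{Fulton}. What appears to be new is the sum
\eqref{eq:T}, whose multiplier is positive for all values of the parameter at
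once, and its use in Theorem~\ref{thm:vanishing}.

Counting quarter turns is a standard way to evaluate winding numbers; see for
instance \cite{CK}. Loops along the diamond with vertices $\pm1,\pm i$ serve to
prove uniqueness in \cite[\S5.4]{Eis}. The homotopy \eqref{eq:EH} is the familiar
one between concatenation and pointwise product in a topological group, usually
associated with Eckmann and Hilton \cite{EH}. The first proof in
\S\ref{sub:converse} is the usual degree argument for the existence of a zero,
applied to $P(X)+iY$.

\subsection{What the argument does not give}

Formula \eqref{eq:T} lowers the degree in $Y$ at the cost of a rapid growth of the
degree in $X$. This does not affect the algorithm, which uses only
\eqref{eq:sturm}. It does mean that we do not recover the quantitative refinement
of \cite{PR19}, that the intermediate value property up to degree $d^2$ suffices
for the Fundamental Theorem of Algebra in degree $d$. Nor do we treat the modified
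winding number of \cite{PR23}, which also counts roots at corners.

\end{document}
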